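# The Least Degenerate Spin Model for Inverse Freezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how degenerate the interacting states of the mean-field Blume-Emery-Griffiths-Capel spin glass must be for it to freeze on heating. For each biquadratic coupling $K$, this happens exactly when the degeneracy ratio $r$ exceeds a threshold $r_c(K)$. We prove that $r_c(K)<1$ for every real $K$, and that the spin-1 model always has a first order inverse transition with latent heat. At strong repulsion $1-r_c(K)$ has exact order $|K|^{-1/4}(\log|K|)^{-3/8}$. Hence inverse freezing occurs for all $K$ if and only if $r\ge1$. At strong attraction we obtain $r_c(K)$ exactly, and it tends to $e^{1/4}/2\simeq0.642$. The proofs use no numerical computation and no assumption on the pattern of replica symmetry breaking.

---

Some materials become rigid when they are heated. Tammann raised this possibility [1], and examples are now known among polymers, colloids and vortex systems [2,3]. When the rigid phase is amorphous one speaks of inverse freezing.

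For a first order transition, the Clausius-Clapeyron equation reduces the question to a comparison of entropies: the frozen phase must have more entropy than the fluid it coexists with [2]. A direct way to arrange this in a model is to give the interacting states an extra degeneracy. The aim of this paper is to find how little degeneracy is enough.

We work with the random Blume-Emery-Griffiths-Capel model [4,5], which contains the Ghatak-Sherrington model [6]. Schupper and Shnerb introduced the ratio $r$ between the degeneracies of filled and empty sites, and found inverse freezing at large $r$ in the replica symmetric approximation [3]. Crisanti and Leuzzi solved the full replica symmetry breaking equations numerically and found it already at $r=1$ [7]. They also reported that, whatever the biquadratic coupling, it is present at $r=1$ and absent at $r=1/2$.

On the mathematical side, Panchenko proved the Parisi formula at fixed density and characterized its paramagnetic solution [8]. Albanese, Barra and Cirillo derived the replica symmetric and one-step expressions by interpolation [9]. These works do not locate the threshold in $r$. Here we prove the assertion of Ref. [7] about $r=1$ for all couplings, show that this value is optimal, and determine the threshold at both ends of the coupling axis.

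The Hamiltonian is

$$
\mathcal H=\sum_{i<j}J_{ij}S_iS_j+D\sum_iS_i^2-\frac KN\sum_{i<j}S_i^2S_j^2 ,\tag{1}
$$

where $S_i=0,\pm1$ and the $J_{ij}$ are independent centered Gaussians of variance $1/N$. Each nonzero spin, or *particle*, carries a weight $r>0$. Thus $r=1$ is the spin-1 model and $r=1/2$ is the Ising lattice gas.

Let $R=N^{-1}\sum_iS_iS_i'$ be the overlap of two replicas. The system is paramagnetic (PM) if $\mathbb E\langle R^2\rangle\to0$, and a spin glass (SG) if $\liminf\mathbb E\langle R^2\rangle>0$. It displays *inverse freezing* if, for some $T_1<T_2$ and an open interval of $D$, it is PM at $T_1$ and SG at $T_2$. We write $\beta=1/T$, and $a\asymp b$ when $a/b$ lies between positive constants.

**Theorem.** *For each $K$ there is a number $r_c(K)$ such that inverse freezing occurs if and only if $r>r_c(K)$. One has $\inf_Kr_c(K)>0$, and the following statements hold.*

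*(i) For every real $K$, $r_c(K)<1$. If $r\ge1$, then on an interval $0<T<T_*(K)$ the transition field increases strictly with $T$, the density jumps at the transition, and the SG has more entropy than the coexisting PM.*

*(ii) As $K\to-\infty$,*

$$
1-r_c(K)\asymp|K|^{-1/4}(\log|K|)^{-3/8}.
$$

*(iii) For $K>1$, let $T_e\in(1/2,1)$ be the unique solution of*

$$
K=\frac{T_e}{T_e-1/2}\log\frac{T_e}{1-T_e}-\frac1{2T_e}.\tag{2}
$$

*Then $r_c(K)\le\frac12\exp[1/(4T_e^2)]$, with equality for all sufficiently large $K$.*

The weight $r$ is equivalent to replacing $D$ by $D-T\log r$ [3,7]. We therefore set $r=1$ and restore it by this shift.

We first describe the thermodynamics at fixed density. Let $h$ be the binary entropy, $H(\rho)=h(\rho)+\rho\log2$, and $k(\rho)=H(\rho)/\rho$, which is decreasing. Let $\varphi(\beta,\rho)$ be the limit of $N^{-1}\mathbb E\log Z$ at $D=K=0$, with the sum restricted to $\lfloor\rho N\rfloor$ particles. By Jensen's inequality,

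$$
\varphi=H(\rho)+\beta^2\rho^2/4-\delta(\beta,\rho),\qquad \delta\ge0 .
$$

Put $u_0=\beta^2\rho$. Theorem 1 of Ref. [8] states, for $0<\rho<1$, that $\varphi$ is the infimum of

$$
\mathcal P=\Phi(0,0)-\lambda\rho-\frac{\beta^2\rho^2}4+\frac{T^2}2\int_0^{u_0}u\,(1-\alpha)\,du\tag{3}
$$

over real $\lambda$ and nondecreasing step functions $\alpha:[0,u_0]\to[0,1]$. Here $\partial_u\Phi+\frac12(\Phi_{xx}+\alpha\Phi_x^2)=0$ and $\Phi(u_0,x)=\log(1+2e^\lambda\cosh x)$.

The matrix $J$ has norm at most 3 with probability tending to one. Changing a fraction $\epsilon$ of the spins therefore changes the energy by $O(N\sqrt\epsilon)$. So $G(T,\rho)=T\varphi$ is continuous, including at $T=0$, and the free energy per site is $-\max_\rho F$, where

$$
F(T,D,\rho)=G(T,\rho)-D\rho+K\rho^2/2 .
$$

We call the maximizers *equilibrium densities*, and call $F+T\delta$ the annealed function. The function $G$ is convex in $T$, and its right derivative is the entropy $s(T,\rho)\in[0,H]$. Where $\delta=0$ the entropy is $s_{\rm pm}=H-\beta^2\rho^2/4$. We write $E(\rho)=G(0,\rho)$.

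The deficit $\delta$ is controlled by a single-site problem. Let $S=0$ with probability $1-\rho$ and $S=\pm1$ with probability $\rho/2$ each. Observe $Y_u=uS+B_u$, with $B$ a Brownian motion, and let $M_u,V_u$ be the posterior mean and variance of $S$. Let $\psi(u)$ be the relative entropy of $Y_u$ with respect to $B_u$, and $\rho\,\omega(u)$ the conditional entropy of $S$ given $Y_u$. The standard Gaussian channel identities [10] read

$$
\psi=\rho\,(u/2-k+\omega),\qquad 2\psi'=\mathbb EM_u^2=\rho-\mathbb EV_u,\qquad 2\psi''=\mathbb EV_u^2 .\tag{4}
$$

Relative entropy is convex in the prior and conditional entropy is concave. Hence $\psi$ is convex in $\rho$, and $\omega$ is nonincreasing in $\rho$. Also $V_u$ is at most four times the posterior entropy, so $-2\omega\le\omega'\le0$.

By Sec. 2.1 of Ref. [8], $\delta=0$ if and only if $\psi(u)\le T^2u^2/4$ for all $u\le u_0$. Since $\psi'\le\rho/2$, the restriction on $u$ can be dropped. Thus $\delta=0$ exactly when $T\ge T_g(\rho)$, where

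$$
T_g(\rho)^2=\sup_{u>0}4\psi(u)/u^2 .\tag{5}
$$

We need a quantitative version, which follows from the control method of Auffinger and Chen [11]; see also Ref. [12] for related ideas. The process $Y_u-\int_0^uM$ is a Brownian motion in the filtration of $Y$. With $X=Y_{u_0}-\int_0^{u_0}(1-\alpha)M$, Itô's formula gives

$$
\Phi(0,0)\ge\mathbb E\,\Phi(u_0,X)-\int_0^{u_0}\alpha\psi'\,du .
$$

Bound $\Phi(u_0,X)$ from below by the Gibbs variational principle, with the posterior law as trial measure. Since $M$ is a martingale and $\mathbb EM_{u_0}Y_{u_0}=\rho u_0$, this gives

$$
\mathbb E\,\Phi(u_0,X)\ge\rho\omega(u_0)+\lambda\rho+\rho u_0-2\int_0^{u_0}(1-\alpha)\psi'\,du.
$$

Together with (3) and (4),

$$
H+\frac{\beta^2\rho^2}4-\mathcal P\le\int_0^{u_0}(1-\alpha)\Big(\psi'-\frac{T^2u}2\Big)du .\tag{6}
$$

This has two consequences:

$$
\delta\le\max_{u\le u_0}\Big[\psi(u)-\frac{T^2u^2}4\Big],\qquad
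\delta(\beta',\rho)\ge(1+T^2-T'^2)\,\delta(\beta,\rho)\quad(\beta'>\beta).\tag{7}
$$

The first holds because $1-\alpha$ is a mixture of indicators of intervals $[0,u)$. For the second, extend $\alpha$ by 1 up to $\beta'^2\rho$ and lower $\lambda$ by $(\beta'^2-\beta^2)\rho/2$. The left side of (6) then increases by $(T^2-T'^2)\int(1-\alpha)u/2$. Since $\psi'\le u/2$, this last integral is at least the left side of (6).

At high density $T_g$ is explicit. One has $V_u=(z+a^2)/(1+z)^2$, where $a=e^{-u/2}\rho/(1-\rho)$ and $z=a\cosh Y_u\ge a$. Maximizing over $z$ gives $V_u\le\max(1/3,\rho)$. The best linear estimate of $S$ gives $\mathbb EV_u\le\rho/(1+\rho u)$. So for $\rho\ge1/3$ we have $2\psi''\le\rho^2/(1+\rho u)$, with equality at $u=0$. Integrating twice and using (7),

$$
T_g(\rho)=\rho,\qquad \delta\le C(\beta\rho-1)_+^3\qquad(\rho\ge1/3,\ \beta\rho\le2).\tag{8}
$$

In general $T_g^2$ is convex in $\rho$, vanishes at zero, and is at least $\rho^2$. Hence $\rho^2\le T_g^2\le\rho$, the ratio $T_g^2/\rho$ is nondecreasing, and the slope of $T_g^2$ is at most 2. For $0<T<1$, the inverse function $\rho_g(T)$ is locally Lipschitz, with $T^2\le\rho_g\le T$ and $\rho_g'\ge T$.

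Convexity in $\beta$ and in $T$ gives the remaining general bounds. With $\beta_g=1/T_g$,

$$
\partial_\beta\delta\le(\beta-\beta_g)_+\frac{\rho^2}2,\qquad \frac{\rho^2}{2T_g}\le E\le\rho\sqrt H,\qquad s\le H-\frac{(\beta\rho-2\sqrt\delta)^2}4 .\tag{9}
$$

The lower bound on $E$ comes from the tangent to $G$ at $T_g$. The upper bound comes from $E\le G\le TH+\rho^2/4T$. The entropy bound comes from the chord of $G$ between inverse temperatures $\beta$ and $\beta-2\sqrt\delta/\rho$.

We can now define the transition line. Equilibrium densities are nonincreasing in $D$. So for $T<1$ there is a finite $D_c(T)$ such that they all exceed $\rho_g$ when $D<D_c$, and are all at most $\rho_g$ when $D>D_c$. At $D=D_c$ there are equilibrium densities $p\le\rho_g\le\rho$, possibly equal.

By (9), $\delta=O((\rho-\rho_g)_+^2)$. Every equilibrium density $p\le\rho_g$ is therefore a stationary point:

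$$
D=A(T,p),\qquad A(T,p)=TH'(p)+\frac p{2T}+Kp .\tag{10}
$$

An annealed maximizer $p\le\rho_g$ at field $D$ is an equilibrium density, so it implies $D_c\le D$. If $p=\rho_g$, then (10) gives $D_c=D$.

If $\rho\ge\rho_g$ is an equilibrium density, then $F\ge0$ and $G\le E+TH$ give

$$
D\le E(\rho)/\rho+K\rho/2+Tk(T^2).\tag{11}
$$

The line $D_c$ does separate SG from PM. To see this, add $-x\sum_{i<j}J_{ij}S_iS_j-x\beta(\sum_iS_i^2)^2/2N$ to the Boltzmann exponent. The function $N^{-1}\mathbb E\log Z$ is convex in $x$. By Gaussian integration by parts, its derivative at zero is $-\beta\,\mathbb E\langle R^2\rangle/2+O(1/N)$. Its limit is

$$
\max_\rho\big[\beta F+x^2\rho^2/4+\delta(\beta,\rho)-\delta(\beta+x,\rho)\big],
$$

and the maximizers approach equilibrium densities as $x\to0$. If $D<D_c$, the second bound in (7) makes the right derivative negative, so the phase is SG. If $D>D_c$, or if $T\ge1$, the first bound in (9) makes the left derivative nonnegative, so the phase is PM.

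For general $r$ the line is $D_c(T)+T\log r$. Therefore inverse freezing occurs exactly when $r>r_c$, where

$$
r_c=e^{-\Lambda},\qquad \Lambda=\sup_{0<T_1<T_2<1}\frac{D_c(T_2)-D_c(T_1)}{T_2-T_1}.
$$

Slopes are governed by a finite form of the Clausius-Clapeyron equation. Let $\rho_1,\rho_2$ be equilibrium densities at $(T_1,D_1)$ and $(T_2,D_2)$. Adding the two inequalities that express their optimality gives

$$
(D_2-D_1)(\rho_2-\rho_1)\le\int_{T_1}^{T_2}\big[s(T,\rho_2)-s(T,\rho_1)\big]dT .\tag{12}
$$

*Proof of (i).* Here constants may depend on $K$. Define

$$
D_0=\max_{0<\rho\le1}\big[E(\rho)/\rho+K\rho/2\big].
$$

By (9), $\rho^{3/2}/2\le E\le\rho\sqrt H$, so $D_0>0$ and the maximum is attained at some $\rho_0>0$. At $T=0$ and $D=D_0$ the glass coexists with the empty lattice, where a particle costs energy $D_0$. We show that the glass has extensively many cheaper excitations.

Set $D=D_0$ and let $S$ minimize $\mathcal H$ among configurations with $n=\lfloor\rho_0N\rfloor$ particles. Then $\mathcal H(S)=o(N)$ in probability. Removing particle $i$ costs

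$$
\Delta_i=x_i-D_0+K(n-1)/N,\qquad x_i=-S_i\sum_jJ_{ij}S_j .
$$

Both interactions are sums over pairs, so $\sum_i\Delta_i=nD_0-2\mathcal H(S)$. The mean cost $\bar\Delta$ therefore tends to $D_0$, for every $K$.

Disorder prevents the costs from being equal. For a fixed configuration, the $x_i$ are Gaussian with covariance $[(n-2)\delta_{ij}+1]/N$. So the vector $(\Delta_i-\bar\Delta)$ has the law of $\sqrt{(n-2)/N}\,(z_i-\bar z)$, with $z_i$ independent standard Gaussians. Since $\bar z$ is independent of the centered vector,

$$
\mathbb P\Big(\sum|z_i-\bar z|\le\epsilon n\Big)\,\mathbb P(|\bar z|\le\epsilon)\le\mathbb P\Big(\sum|z_i|\le2\epsilon n\Big)\le\frac{(4\epsilon n)^n}{(2\pi)^{n/2}n!}\le(5\epsilon)^n .
$$

Choose $\epsilon$ with $3(5\epsilon)^{\rho_0}<1$ and sum over at most $3^N$ configurations. There is then $\eta\in(0,D_0)$ such that, with probability tending to one, every configuration with $n$ particles has $\sum|\Delta_i-\bar\Delta|\ge8\eta n$.

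It follows that the sites with $\Delta_i\le\bar\Delta-2\eta$ contribute at least $2\eta n$ to $\sum(\bar\Delta-\Delta_i)_+$. Since $\sum(\Delta_i-\bar\Delta)^2\le9n$, the Cauchy-Schwarz inequality shows that there are at least $4\eta^2n/9$ of them. Thus, for some $f>0$, the minimizer has $\lfloor fN\rfloor$ particles with $\Delta_i\le D_0-\eta$.

Remove these independently with probability $\xi=e^{-\beta(D_0-\eta)}$, and use the result as a trial measure. The interaction between vacancies is bounded using the norm of $J$. For small $T$,

$$
\max_\rho F(T,D_0,\rho)\ge f\big[Th(\xi)-(D_0-\eta)\xi-C\xi^2\big]\ge fT\xi/2 .\tag{13}
$$

The paramagnet gains less. Positivity of the entropy at $\rho_g$ gives $\beta^2\rho_g\le4k(T^2)=O(\log\beta)$. For $D\ge D_0$ and $p\le\rho_g$, therefore,

$$
\beta F(T,D,p)\le H(p)-p\,[\beta D_0-O(\log\beta)]\le e^{-\beta D_0+O(\log\beta)}=o(\xi).
$$

Comparing with (13), and using (11) for the upper bound,

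$$
D_0+fT\xi/4\le D_c(T)\le D_0+Tk(T^2).\tag{14}
$$

So $D_c(T)>D_c(0+)=D_0$, which proves $r_c<1$.

Now let $p\le\rho_g\le\rho$ be equilibrium densities at $D_c(T)$. By (10), both $p$ and $H(p)$ are at most $e^{-\beta D_0+O(\log\beta)}$. By (11) and $E/\rho\le\sqrt H$, the density $\rho$ stays bounded away from zero. Convexity and $F\ge0$ give

$$
Ts(T,\rho)\ge G(T,\rho)-E(\rho)\ge(D_c-D_0)\rho\ge cT\xi .
$$

Hence the density jumps and $s(T,\rho)>s(T,p)$.

Finally, apply (12) with the dense state at $T_1$ and the dilute state at $T_2$. If $T_1$ is small and $T_2/T_1$ is close enough to one, the same bounds make the integrand negative. So $D_c(T_2)>D_c(T_1)$. Taking $r>1$ adds $\log r$ to the slope and $(\rho-p)\log r$ to the entropy jump. This proves (i).

Strong repulsion makes the glass dilute. Dilute glasses are known to be almost frozen, as in the related largest-submatrix problem [13]. We need the size of the small entropy that remains at the glass temperature,

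$$
s_g(\rho)=H-\frac{\rho^2}{4T_g^2},\qquad L(\rho)=\sup_{0\le x<\rho}\frac{s_g(\rho)-s_g(x)}{\rho-x},\qquad s_g(0)=0.
$$

Put $w=\rho/4T_g^2$ and $\sigma=s_g/\rho=k-w$. We claim that, as $\rho\to0$,

$$
\sigma(\rho)\asymp\rho^{1/8}\big(\log\tfrac1\rho\big)^{-1/2},\qquad L(\rho)\le81\,\sigma(\rho).\tag{15}
$$

To prove this, set $\theta=H'(\rho)+u/2$ and $P(u)=(2\pi u)^{-1/2}e^{-\theta^2/2u}$. Let $y$ be a centered Gaussian of variance $u$, and put $z_\pm=e^{\pm y-\theta}$ and $Z=1+z_++z_-$. Bayes' rule gives

$$
\rho\omega(u)=(1-\rho)\,\mathbb E\big[Z\log Z-z_+\log z_+-z_-\log z_-\big].
$$

For $y\ge0$ the bracket equals $g(y-\theta)$ up to an error at most $z_-[1+\log(Z/z_-)]\le(4+\theta)e^{-\theta}$, where

$$
g(x)=(1+e^x)\log(1+e^x)-xe^x\le(2+|x|)\min(1,e^x).
$$

Both $k$ and $H'$ equal $\log(1/\rho)+O(1)$. For $u=\zeta k+O(1)$ with fixed $\zeta\in(2,4]$, dominated convergence yields

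$$
\rho\omega(u)=(2+o(1))P(u)\int_{\mathbb R}g(x)e^{-(1/2+1/\zeta)x}dx,\qquad P(u)\asymp k^{-1/2}\rho^{(\zeta+2)^2/8\zeta}.\tag{16}
$$

In particular, for some $c>0$, we have $\omega(u)\le\rho^c$ whenever $u\ge2.1k$.

By (4), the definition (5) can be rewritten as

$$
\frac1w=\frac1k+\sup_{u>0}\frac{16}{u^2}\Big[\omega(u)-\frac{(u-4k)^2}{16k}\Big].
$$

The bracket equals $\psi/\rho-u^2/16k$ and is positive at $u=4k$. It is negative in two ranges:

- For $u\le k/2$, the second moment of the likelihood ratio gives $\psi\le\log[1+\rho^2(\cosh u-1)]\le\rho^2u^2e^u/2$.
- For $k/2\le u\le2.1k$, convexity gives $\psi(u)\le u\,\psi(2.1k)/(2.1k)\le\rho u/40$.

Since $\omega\le\rho^c$ beyond these ranges, the supremum is attained at some $u_*=4k+o(1)$, and $w=k+o(1)$.

Rearranging (5) once more,

$$
\sigma\ge\omega(u)-\frac{(u-4w)^2}{16w}\quad\text{for all }u,\quad\text{with equality at }u_* .\tag{17}
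$$

Thus $\omega(4w)\le\sigma\le\omega(u_*)$. Writing $P=P(4w)$, Eq. (16) gives

$$
s_g=(2+o(1))P\int_{\mathbb R}g(x)e^{-3x/4}dx\le(2+o(1))\tfrac{256}9P,\qquad P\asymp\rho^{9/8}k^{-1/2}.\tag{18}
$$

This proves the first part of (15).

For the second part, take $0<\rho_1<\rho_2$ small, and use subscripts for quantities at these densities. Then $w_1\ge w_2$. Write the optimizer at $\rho_2$ as $u_2=4w_2+4z\sqrt{w_2}$, with $|z|\le1$. Its counterpart $u_1=4w_1+4z\sqrt{w_1}$ satisfies $0\le u_1-u_2\le5(w_1-w_2)$.

Insert $u_1$ in (17) at $\rho_1$, and use $\omega_1\ge\omega_2$, $\omega'\ge-2\omega$ and $\omega_2(u_2)\le2\sigma_2$. The result is

$$
\sigma_2-\sigma_1\le20\sigma_2(w_1-w_2)=20\sigma_2\big[(k_1-k_2)+(\sigma_2-\sigma_1)\big].
$$

Since $k'=\log(1-\rho)/\rho^2\ge-2/\rho$, we obtain $\rho_1(\sigma_2-\sigma_1)\le80\sigma_2(\rho_2-\rho_1)$. Hence $s_g(\rho_2)-s_g(\rho_1)\le81\sigma_2(\rho_2-\rho_1)$, and (15) follows.

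The function $L$ bounds the slope of the transition line, whatever the order of the transition. Take $T_1<T_2$ and equilibrium densities $p\le\rho_g(T_1)$ at $D_c(T_1)$ and $\rho>\rho_g(T_2)$ at some $D<D_c(T_2)$. For $T\in[T_1,T_2]$, monotonicity of the entropy gives $s(T,\rho)\le s_g(\rho)$. Concavity of $s_{\rm pm}$ gives $s(T,p)\ge(p/\rho_g)\,s_g(\rho_g)$. Therefore

$$
s(T,\rho)-s(T,p)\le\frac p{\rho_g}\big[s_g(\rho)-s_g(\rho_g)\big]+\Big(1-\frac p{\rho_g}\Big)s_g(\rho)\le L(\rho)(\rho-p).
$$

By (12),

$$
D-D_c(T_1)\le L(\rho)\,(T_2-T_1).\tag{19}
$$

Near zero $L$ is bounded by (15). Away from zero, $H'$ is bounded above and $\rho^2/T_g^2$ is Lipschitz. Thus $\Lambda\le\sup L<\infty$ uniformly in $K$, which proves $\inf_Kr_c>0$.

*Proof of (ii).* Write $\kappa=-K\to\infty$. For $T\ge1/(2\kappa)$ the annealed function is concave, so $D_c=A(T,\rho_g(T))$. This is locally Lipschitz, with derivative

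$$
H'(\rho_g)-2w(\rho_g)-\rho_g'\Big[\frac T{\rho_g(1-\rho_g)}+\kappa-\frac1{2T}\Big].
$$

If $\rho_g$ is below a small fixed constant $\rho_s$, then $H'<2w$ and the derivative is negative. Otherwise $\rho_g'\ge T\ge\rho_s$, and it is negative for large $\kappa$. So only $T\le1/(2\kappa)$ matters.

In that range (10) gives $D_c>0$. At $D>0$, every equilibrium density satisfies $\kappa\rho^2/2\le TH+\rho\sqrt H$. Solving this quadratic inequality gives $\rho/k(\rho)\le6/\kappa^2$, so $\rho\le C\kappa^{-2}\log\kappa$. Let $D\uparrow D_c(T_2)$ in (19) and use (15):

$$
\Lambda\le C\kappa^{-1/4}(\log\kappa)^{-3/8}.
$$

For the matching lower bound, (9) gives $\sqrt{\rho w}\le E/\rho\le\sqrt{\rho k}$. Define $\bar\rho$ by $\kappa^2\bar\rho=k(\bar\rho)$. At $\rho=x\bar\rho$, the quantity maximized in $D_0$ is $\kappa\bar\rho\,[\sqrt x-x/2+o(1)]$ for bounded $x$, and it is negative for $x>4$. Hence $\rho_0\sim\bar\rho\asymp\kappa^{-2}\log\kappa$. With $k,w,P$ evaluated at $\rho_0$ and $T_0=T_g(\rho_0)$,

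$$
T_0\sim\frac1{2\kappa},\qquad D_0\sim T_0k,\qquad \kappa\rho_0/2\sim T_0k .\tag{20}
$$

Take $y,\theta,Z$ as above with $u=4w$. Since $\mathbb EZ=1/(1-\rho_0)$,

$$
G(T_0,\rho_0)=T_0\big[\log\mathbb EZ+\theta\rho_0-w\rho_0\big].
$$

In (3) choose the constant $\alpha=T/T_0$ and $\lambda=-\theta T_0/T$, and let $T\to0$. This bounds $E(\rho_0)$ from above by the same expression, with $Z$ replaced by $\max(1,e^{|y|-\theta})$. Subtracting,

$$
G(T_0,\rho_0)-E(\rho_0)\ge T_0(1-\rho_0)\,\mathbb E\min(1,e^{|y|-\theta})=(2+o(1))\tfrac{16}3T_0P .
$$

Now put $T_1=7T_0/8$. The tangent to $G$ at $T_0$, together with (18), gives

$$
G(T_1,\rho_0)-E(\rho_0)\ge2T_0P\big(\tfrac{16}3-\tfrac{32}9-o(1)\big)\ge3T_0P .
$$

At $D=D_0+T_0P/\rho_0$ we therefore have $F(T_1,D,\rho_0)\ge2T_0P$.

No paramagnetic density does as well. Indeed $\rho_g(T_1)\sim\frac{49}{64}\rho_0$, and for $p\le\rho_g(T_1)$, Eq. (20) gives

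$$
\frac{F(T_1,D,p)}{T_1}\le H(p)-pk\Big[\frac87-\frac8{49}\frac p{\rho_0}-o(1)\Big].
$$

For $p\ge\rho_0/k$ this is negative, because $k(p)\sim k$ and $\frac87-\frac18>1$. For $p\le\rho_0/k$ it is at most $\rho_0^{8/7+o(1)}$, which is $o(P)$ because $\frac87>\frac98$.

Hence $D_c(T_1)\ge D_0+T_0P/\rho_0$. Since $D_c(0+)=D_0$,

$$
\Lambda\ge P/\rho_0\asymp\kappa^{-1/4}(\log\kappa)^{-3/8}.
$$

As $1-r_c\sim\Lambda$, this proves (ii).

*Proof of (iii).* Put $\gamma=\beta^2/2+\beta K$ and $D_{\rm cw}(T)=T\log2+1/(4T)+K/2$. Then

$$
\beta F=W(\rho)+t\rho-\delta,\qquad W(\rho)=h(\rho)-\frac\gamma2\rho(1-\rho),\qquad t=\beta(D_{\rm cw}-D).
$$

This is a Curie-Weiss problem corrected by $\delta$. For $\gamma>4$ the maxima of $W$ are at $\varepsilon<1/2$ and $1-\varepsilon$, where $\log[(1-\varepsilon)/\varepsilon]=\gamma(1/2-\varepsilon)$.

The right side of (2) increases from 1 to $\infty$ on $(1/2,1)$, and (2) says that $1-\varepsilon=T_e$ at $T=T_e$. So $T_e$ is the critical end point, where the dense branch meets $\rho_g(T)=T$. The remark after (10) gives $D_c\le D_{\rm cw}$ for $1/2<T<T_e$, with equality at $T_e$. Thus

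$$
\Lambda\ge\mu:=D_{\rm cw}'(T_e)=\log2-\frac1{4T_e^2},
$$

which is the stated inequality for $r_c$.

Now let $K$ be large, so that $T_e$ is close to 1. Since $D_c(T)-T\sup L$ is nonincreasing, it suffices to prove $D_c'\le\mu$ wherever the derivative exists. At such a $T$, let $T_1\uparrow T$ in (12). This gives equilibrium densities $p\le\rho_g\le\rho$ at $D_c(T)$ with

$$
D_c'(T)\,(\rho-p)\le s(T,\rho)-s(T,p).\tag{21}
$$

We treat three ranges, with a small constant $\tau_0$ fixed before $K$. Constants below depend on neither.

First let $T_e<T<1$. Then $T>1-\varepsilon$, so $\rho=T$ maximizes the annealed function at $D=A(T,T)$. Hence $D_c=A(T,T)$. Using $W''(T)<0$,

$$
D_c'=H'(T)-\frac1{1-T}+K<H'(T)-\frac1{2T}\le\log2-\frac12\le\mu .
$$

Next let $1-\tau_0<T<T_e$, and put $\tau=\beta(1-\varepsilon)-1>0$. Both $\varepsilon$ and $d\varepsilon/dT$ are exponentially small in $K$, so $\tau\le C(T_e-T)$. By (8), $\delta_*:=\delta(\beta,1-\varepsilon)\le C\tau^3$.

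At $D_c$ we have $t\ge0$ and $W'(p)=-t$. Since $p\le T<1-\varepsilon$ and $W'>0$ on $(1/2,1-\varepsilon)$, this forces $p\le1/2$. Comparing $p$ with $1-\varepsilon$ gives $t\le3\delta_*$. Comparing $p$ with $\varepsilon$, and $\rho$ with $1-\varepsilon$, then gives

$$
W(\varepsilon)-W(x)\le4\delta_*\qquad\text{for }x=p\text{ and }x=1-\rho .
$$

On the other hand, $W(\varepsilon)-W(x)\ge\frac12(\sqrt x-\sqrt\varepsilon)^2$ on $[0,1/2]$. For $x\le1/(2\gamma)$ this follows by integrating $W''\le-1/(2x)$. For larger $x$ it follows from $W(x)\le-x$ and $W(\varepsilon)\ge0$.

So $\sqrt p$ and $\sqrt{1-\rho}$ both equal $\sqrt\varepsilon+O(\tau^{3/2})$. On $[0,1/2]$, $h(x)$ is a Lipschitz function of $\sqrt x$. Moreover, (8) and (9) give $s(T,\rho)\le s_{\rm pm}(T,\rho)+C\tau^{3/2}$. Consequently

$$
s(T,\rho)-s(T,p)\le(1-2\varepsilon)\big(\log2-\beta^2/4\big)+C\tau^{3/2},\qquad \rho-p=1-2\varepsilon+O(\tau^{3/2}).
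$$

If $\tau_0$ is small enough, (21) yields

$$
D_c'\le\mu-\tfrac12(T_e-T)+C(T_e-T)^{3/2}\le\mu .
$$

Finally let $T\le1-\tau_0$. Write $F=G+(K/2-D)\rho-K\rho(1-\rho)/2$, with $0\le G\le3$. Comparison with densities 0 and 1 shows that every equilibrium density $x$ satisfies $x(1-x)\le6/K$. As $p\le1-\tau_0$, we get $p=O(1/K)$.

Comparing $p$ with density 1 gives $D_c\ge K/2-4$. Then (11) excludes $\rho\le1/2$, so $\rho=1-O(1/K)$. For small $\tau_0$, Eqs. (8) and (9) give

$$
s(T,\rho)\le s(1-\tau_0,\rho)\le\log2-\tfrac14-\tfrac{\tau_0}8+o(1),
$$

uniformly in $T$ as $K\to\infty$. Since $s(T,p)\ge0$ and $\mu\to\log2-\frac14$, Eq. (21) gives $D_c'<\mu$. Hence $\Lambda=\mu$, and the theorem is proved.

In conclusion, the spin-1 variable is exactly the least degenerate one that freezes on heating for every biquadratic coupling. It does so because, at coexistence, a vacancy in the glass costs on average as much as a particle in the empty lattice, and disorder makes a finite fraction of the vacancies cheaper. Any smaller degeneracy loses the effect under strong repulsion, while strong attraction lowers the requirement to $e^{1/4}/2$.

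In particular, the lattice gas has no inverse freezing when $|K|$ is large. Its absence at intermediate $K$, reported in Ref. [7], is not proved here. In that range we know only that $r_c$ lies between a positive absolute constant and 1, together with the upper bound in (iii).

---

[1] G. Tammann, *Kristallisieren und Schmelzen* (Barth, Leipzig, 1903).

[2] F. H. Stillinger, P. G. Debenedetti and T. M. Truskett, J. Phys. Chem. B **105**, 11809 (2001).

[3] N. Schupper and N. M. Shnerb, Phys. Rev. Lett. **93**, 037202 (2004); arXiv:cond-mat/0502033.

[4] M. Sellitto, M. Nicodemi and J. J. Arenzon, *The Blume-Emery-Griffiths spin glass model*, arXiv:cond-mat/9704142.

[5] A. Crisanti and L. Leuzzi, Phys. Rev. Lett. **89**, 237204 (2002); Phys. Rev. B **70**, 014409 (2004).

[6] S. K. Ghatak and D. Sherrington, J. Phys. C **10**, 3149 (1977).

[7] A. Crisanti and L. Leuzzi, Phys. Rev. Lett. **95**, 087201 (2005); arXiv:cond-mat/0504677.

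[8] D. Panchenko, Rev. Math. Phys. **17**, 793 (2005); arXiv:math/0405362.

[9] L. Albanese, A. Barra and E. N. M. Cirillo, *Guerra interpolation for inverse freezing*, arXiv:2505.06202.

[10] D. Guo, S. Shamai and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005); D. Guo, Y. Wu, S. Shamai and S. Verdú, *ibid.* **57**, 2371 (2011).

[11] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015).

[12] W.-K. Chen, M. Handschy and G. Lerman, arXiv:1809.06790; W.-K. Chen, arXiv:2311.08351; J.-C. Mourrat, *Un-inverting the Parisi formula* (2023).

[13] V. Erba, F. Krzakala, R. Pérez Ortiz and L. Zdeborová, arXiv:2303.05237; D. Gamarnik, A. Jagannath and S. Sen, arXiv:1908.09959.
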